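# Stable connections in non-equilibrium effective theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonalizing a time-dependent action generates a connection, which can be absorbed and the action diagonalized again. We determine which theories survive indefinite repetition of this step, at fixed couplings and without assuming slow driving. Stability at a single instant forces an analytic theory to be an entire function of a natural time variable. For the two-level atom with a meromorphic drive of finite order, this singles out the Jaynes-Cummings connection. For a scalar mode with meromorphic squared frequency, it leaves only $\omega=1/(\alpha t+\beta)$ with $|\alpha|<2$. Every other such mode loses its quasi-particle frequency after finitely many steps.

## I. Redefinitions and their limits

We trust an effective theory when further improvement changes it little. One chooses variables suited to the system, absorbs the remainder into new parameters, and expects a second round to matter less than the first. A static quadratic action needs only one round, since once diagonal it stays diagonal. Away from equilibrium the diagonalizing transformation depends on time. Its derivative appears as an off-diagonal connection, and the work must be done again.

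Burgess [1,2] drew attention to this connection and asked what value it should be given at the outset. From one diagonalization of the driven two-level atom he argued that the value which reproduces the Jaynes-Cummings model gives a stable effective theory, while the value zero does not. This was a comparison of two cases, and stability was left informal. Here we make it precise by repeating the diagonalization indefinitely and asking whether the theory settles down.

The repeated diagonalization is the adiabatic iteration of Garrido and Berry [3], built on Kato's parallel transport [4]. Berry found by asymptotic arguments that, for slow driving, the couplings typically shrink and then grow factorially. Gjaja and Bhattacharjee [5] found the same for oscillators, and Bhattacharjee [6] has recently examined such divergences in systems with no transitions. Schützhold and Unruh [7] argued heuristically that the iterated frequency of a field mode eventually turns imaginary. Rigorous work has bounded the error at optimal truncation [8] and found the late terms of the related power series [9]. For a different scheme, the Fer expansion, there are no-go theorems for termination [10].

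Divergence is therefore the expected behaviour for typical slow drives. But the iteration resums the power series, and it sometimes converges. To our knowledge the theories for which it does so have not been identified. This paper identifies them.

## II. Summary

There are four findings, none of which involves a small parameter.

- Stable theories are classified by a sequence of vectors given at one instant. Each is entire in a natural time variable (Result 1), and this restricts its complex singularities severely (Result 2).
- A scalar mode with meromorphic $\omega^2(t)$ is stable exactly when $\omega=1/(\alpha t+\beta)$ with $|\alpha|<2$ (Result 3).
- Among meromorphic drives of finite order, the two-level atom is stable exactly when source and connection combine into the uniformly rotating field of the Jaynes-Cummings model (Result 4).
- For algebraic drives, with any initial connection and any level splitting, the atom is stable exactly when the iteration reaches that rotating field in finitely many steps (Result 5).

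We set $\hbar=1$. Dot and cross products on $\mathbb C^3$ are complex bilinear, and $|\cdot|$ is the Hermitian norm. The function theory used is classical [11].

## III. Repeated diagonalization

*The atom and the field mode obey one recursion, and differ only in the signature of a scalar product.*

Both systems have the form $i\dot\psi=\frac12\,b(t)\cdot\sigma\,\psi$. For the atom, with source $J$, connection $\Gamma$ and constant splitting $\Delta\ne0$,
$$b=(J,\Gamma,\Delta).\tag{1}$$
This lies in $V=\mathbb R^3$, on which $G=SO(3)$ acts.

A field mode has the Hamiltonian $\frac12(p^2+2Kp\phi+\omega^2\phi^2)$, where $K(t)$ plays the part of the connection. After a constant change of basis, its equations of motion correspond to
$$b=\big(2iK,\ i(\omega^2-1),\ \omega^2+1\big),\qquad b\cdot b=4(\omega^2-K^2).\tag{2}$$
This lies in $V=\{(iu,iv,w):u,v,w\in\mathbb R\}$, which is closed under the cross product and has Lorentzian signature. Now $G\subset SO(3,\mathbb C)$ is the connected Lorentz group of $V$.

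Split $b$ into a part $b_0$, to be diagonalized, and a part $b-b_0$, kept in the covariant derivative. Unless stated otherwise $b_0=b$, so that $\Gamma$ is included in the diagonalization as in ref. [1]. We assume $b_0\cdot b_0>0$ at the time $t_0$ of interest, with $b_0$ future-directed for the mode. With $D=d/dt-b\,\times$, define
$$r_k^2=b_k\cdot b_k,\quad n_k=\frac{b_k}{r_k},\quad a_k=n_k\times Dn_k,\quad b_{k+1}=b_k-a_k.\tag{3}$$
The vector $a_k$ is the connection generated at step $k$. It is the unique vector orthogonal to $n_k$ which, added to $b-b_k$, makes $n_k$ covariantly constant. Subtracting it from $b_k$ leaves the total generator unchanged.

Since $a_k=b_k\times Db_k/r_k^2$, the recursion is rational in $b_k$ and its derivative. Orthogonality gives
$$r_{k+1}^2=r_k^2+a_k\cdot a_k,\tag{4}$$
and the recursion is equivalent to
$$Dn_k=n_k\times b_{k+1},\qquad b_k=(n_k\cdot b_{k+1})\,n_k.\tag{5}$$

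By eqn. (4), the effective splitting $r_k$ of the atom can only rise. We call the atom **stable** at $t_0$ if $r_k(t_0)$ is bounded. Otherwise the effective Hamiltonians grow without limit.

For the mode, $a_k\cdot a_k\le0$, so the quasi-particle frequency $r_k/2$ can only fall. We call the mode **stable** at $t_0$ if $r_k^2(t_0)>0$ for every $k$. Otherwise there is a finite order at which no quasi-particle basis exists.

The construction is covariant under $G$-valued gauge transformations. It is also covariant under changes of time, with $b\,dt$ and $b_k\,dt$ treated as one-forms. In particular, let $O(t)$ solve $\dot O=b\times O$ with $O(t_0)=1$. Then the transformation $O^{-1}$ turns $D$ into $d/dt$.

## IV. Rescaling and natural time

*Read from high orders to low, eqn. (5) is linear. This lets us rebuild a stable theory from its weakly coupled tail, throughout a complex time plane.*

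Write $\rho_k=r_k(t_0)$ and $\kappa_k=\rho_k/\rho_{k+1}$. By eqn. (5), $\kappa_k$ is the value of $n_k\cdot n_{k+1}$ at $t_0$.

**Result 1.** *Let $b$ and $b_0$ be analytic near $t_0$, and let the theory be stable there. Then there are entire functions $\lambda_k(\tau)$, entire vectors $\nu_k(\tau)$ with $\nu_k\cdot\nu_k=1$, and a local analytic change of time with $t(0)=t_0$ and $t'(0)=1$, such that near $t_0$*
$$b_k(t)\,dt=\rho_k\lambda_k(\tau)\,O(t)\,\nu_k(\tau)\,d\tau.\tag{6}$$
*They satisfy $\lambda_k(0)=1$ and*
$$\lambda_k=\gamma_k\lambda_{k+1},\qquad \gamma_k=\nu_k\cdot\nu_{k+1}/\kappa_k.\tag{7}$$
*Both $\lambda_k$ and $\gamma_k$ tend to $1$ uniformly on compact subsets of $\mathbb C$.*

*Conversely, take any sequence of values $b_k(t_0)\in V$ with $(b_{k+1}-b_k)\cdot b_k=0$ which passes the stability test. It belongs to an analytic theory, unique up to gauge transformations and changes of time.*

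We first construct the entire functions from the values $b_k(t_0)$ alone, and then identify them with the given theory.

Let $z=(0,0,1)$. Choose $\Lambda_k\in G$ with $\Lambda_kz=n_k(t_0)$, and put $S_k=\Lambda_k^{-1}\Lambda_{k+1}/\kappa_k$. Then
$$S_kz=z+p_k,\qquad S_k^Tz=z+q_k,$$
where $p_k$ and $q_k$ are orthogonal to $z$ and both have norm $\eta_k=|1-\kappa_k^{-2}|^{1/2}$.

The matrices $S_k$ are uniformly bounded. For the atom their norm is $1/\kappa_k\le\sup_j\rho_j/\rho_0$. For the mode, $\Lambda_k^{-1}\Lambda_{k+1}$ is a boost of rapidity $\theta$, with $\cosh\theta=\kappa_k$, between two rotations about $z$. The norm of $S_k$ is then $e^\theta/\cosh\theta<2$.

In both cases $\rho_k$ is monotone and bounded, and $\rho_{k+1}/\rho_k$ is bounded. Hence
$$\epsilon_N^2\equiv\sum_{k\ge N}\rho_k\eta_k^2=\sum_{k\ge N}|\rho_k-\rho_{k+1}|\Big(1+\frac{\rho_{k+1}}{\rho_k}\Big)\longrightarrow0.\tag{8}$$
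This holds even if the frequencies of the mode tend to zero.

We seek $\nu_k=\Lambda_km_k$ with $m_k=z+x_k$, and use the Hilbert norms
$$\|x\|_N^2=\sum_{k\ge N}|x_k|^2/\rho_k.$$
Define
$$\gamma_k=1+p_k\cdot x_k+q_k\cdot x_{k+1}+x_k\cdot S_kx_{k+1}-\tfrac12(x_k\cdot x_k+x_{k+1}\cdot x_{k+1}),$$
and $\lambda_k=\prod_{j\ge k}\gamma_j$. When $m_k\cdot m_k=m_{k+1}\cdot m_{k+1}=1$, this $\gamma_k$ equals $m_k\cdot S_km_{k+1}$, in agreement with eqn. (7). Consider the system
$$\frac{dx_k}{d\tau}=\rho_k\lambda_{k+1}\,m_k\times S_km_{k+1},\qquad x_k(0)=0.\tag{9}$$
It conserves each $m_k\cdot m_k=1$, and the equations with $k\ge N$ form a closed system.

Below, $C$ denotes constants independent of $N$ and $k$. Boundedness of $\rho_k$ gives $\sum_{k\ge N}|x_k|^2\le C\|x\|_N^2$. The Cauchy-Schwarz inequality and the bound on $\rho_{k+1}/\rho_k$ then give
$$\sum_{k\ge N}|\gamma_k-1|\le C\big(\epsilon_N\|x\|_N+\|x\|_N^2\big).\tag{10}$$
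The products $\lambda_k$ therefore converge, and are uniformly bounded for $k\ge N$ on the ball $\|x\|_N\le2$. On that ball we also have, because $z\times z=0$,
$$|m_k\times S_km_{k+1}|\le C(\eta_k+|x_k|+|x_{k+1}|).$$
So the right side of eqn. (9) is a bounded holomorphic vector field on the ball, and
$$\|dx/d\tau\|_N\le C(\epsilon_N+\|x\|_N).$$

There is a unique local holomorphic solution. Gronwall's inequality along rays from the origin gives
$$\|x(\tau)\|_N\le\epsilon_N\big(e^{C|\tau|}-1\big)\tag{11}$$
for as long as the solution stays in the ball. The tail $k\ge N$ therefore continues to the disc
$$|\tau|<C^{-1}\ln(1+1/\epsilon_N),$$
which is the whole plane if $\epsilon_N=0$.

Once $m_N$ and $\lambda_N$ are known on this disc, the equation for $m_{N-1}$ is linear with holomorphic coefficients. So $m_{N-1}$ and $\lambda_{N-1}=\gamma_{N-1}\lambda_N$ are holomorphic on the same disc. Repeating the argument brings us down to $k=0$.

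The solutions obtained for different $N$ agree near the origin, by uniqueness, and by eqn. (8) the discs exhaust the plane. Every $\nu_k$ and $\lambda_k$ is thus entire. Equations (10) and (11) give the limits $\lambda_k,\gamma_k\to1$.

The vectors $\beta_k=\rho_k\lambda_k\nu_k$ lie in $V$ for real $\tau$, and $\beta_k(0)=b_k(t_0)$. By eqns. (7) and (9),
$$\frac{d\nu_k}{d\tau}=\nu_k\times\beta_{k+1},\qquad\beta_k=(\nu_k\cdot\beta_{k+1})\,\nu_k.$$
This is eqn. (5) with $D=d/d\tau$, which proves the existence claimed in the converse.

The vectors $O^{-1}b_k$ of the given theory satisfy the same equations in the variable $t$. To compare the two families, use the parameter $s$ defined by
$$ds=r_0\,dt=\rho_0\lambda_0\,d\tau.$$
This also defines $t(\tau)$. Both families of unit vectors then obey
$$\frac{d\nu_k}{ds}=\frac{\nu_k\times\nu_{k+1}}{\prod_{j\le k}\nu_j\cdot\nu_{j+1}}.$$
Repeated differentiation expresses every Taylor coefficient at $s=0$ through the initial vectors, which are common to the two families. Both families are analytic, so they coincide. The ratios $r_k/r_0$ coincide too, being reciprocals of products of the $\nu_j\cdot\nu_{j+1}$. This proves eqn. (6) and uniqueness, and completes Result 1.

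Stable theories thus form an infinite-dimensional family. They become scarce when we ask that the drive be single-valued in laboratory time. Notice that eqns. (1) and (2) both satisfy $c\cdot b=1$ for a constant vector $c$, namely $(0,0,1/\Delta)$ and $(0,i,1)/2$.

**Result 2.** *Let $b_0=b$ be meromorphic in the plane, with $c\cdot b=1$, and let the theory be stable at $t_0$. Then $t(\tau)$ is entire, and $t'$ and all the $\lambda_k$ have no zeros. There is at most one point of the $t$-plane at which any $b_k$ has a pole or any $r_k^2$ has a zero. If it exists, that point is real.*

In the variable $\tau$, the equation for $O$ reads $dO/d\tau=O\,[\beta_0\times]$. This is linear with entire coefficients, so $O$ is entire in $\tau$. So are the unit vectors $\mu_k=O\nu_k$. Contracting eqn. (6) at $k=0$ with $c$ gives
$$t'=\rho_0\lambda_0\;c\cdot\mu_0=\rho_0\,\gamma_0\cdots\gamma_{k-1}\,\lambda_k\;c\cdot\mu_0,\tag{12}$$
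and so $t(\tau)$ is entire.

Each $b_k$ is meromorphic, because the recursion is rational. By continuation,
$$b_k(t(\tau))\,t'(\tau)=\rho_k\lambda_k(\tau)\,\mu_k(\tau)\tag{13}$$
throughout the plane.

Fix $\tau_1$, and choose $k$ so large that $\lambda_k(\tau_1)\neq0$. The right side of eqn. (13) is then finite and non-zero at $\tau_1$. Let $t-t(\tau_1)$ vanish to order $m\ge1$ there, and let $\ell$ be the least order of a component of $b_k$ at $t(\tau_1)$. Comparing orders gives $m\ell+m-1=0$, which forces $m=1$.

Hence $t'$ has no zeros, and by eqn. (12) neither has any $\lambda_k$. Equation (13) now shows that every $b_k$ is finite, with $r_k^2\ne0$, on the range of $t(\tau)$. By Picard's theorem this range omits at most one point. The poles and zeros in question are symmetric under complex conjugation, so an exceptional point must be real.

## V. Scalar field

*Only static and scale-invariant backgrounds have quasi-particles at every order.*

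Put $K=0$. Up to normalization, eqn. (3) is then the iteration of ref. [7].

**Result 3.** *Let $\omega^2$ be meromorphic in the plane, real on the real axis, and finite and positive at $t_0$. The mode is stable at $t_0$ if and only if*
$$\omega=\frac1{\alpha t+\beta},\qquad|\alpha|<2,$$
*with real constants $\alpha$ and $\beta$.*

With $\chi=\ln\omega$ we have $n_0=(0,i\sinh\chi,\cosh\chi)$ and $\dot n_0=\dot\chi e$, where $e=(0,i\cosh\chi,\sinh\chi)$. The vector $f=n_0\times e=(-i,0,0)$ is constant, and $a_0=\dot\chi f$. The first connection is thus the quantity $\dot\omega/\omega$ which appears in ref. [1]. We find
$$b_1=2\omega(n_0-gf),\qquad r_1^2=4\omega^2(1-g^2),\qquad g=\frac{\dot\omega}{2\omega^2}.$$

Suppose the mode is stable. By Result 2, $\omega=\rho_0\lambda_0/(2t')$ is an entire function of $\tau$ without zeros. So $g=(d\omega/d\tau)/(2\omega^2t')$ is entire as well. Since $r_1^2=(\rho_1\lambda_1/t')^2$ never vanishes, $g$ omits the values $\pm1$, and Picard's theorem makes it constant. Then $d(1/\omega)/dt=-2g$ is a constant $\alpha$, and $r_1^2>0$ requires $|\alpha|<2$.

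Conversely, let $g$ be constant with $|g|<1$. Since $n_0\times f=-e$,
$$D(n_0-gf)=\dot\chi e-2\omega g\,e=0.$$
So $a_1=0$, and the iteration stops with $r_k^2=r_1^2>0$ for all $k\geq1$.

Consider now a field with $\omega^2=\mathbf k^2+m^2(t)$, where $m^2$ is meromorphic and not constant. At most one value of $\mathbf k^2$ can be stable, because two non-constant functions $(\alpha t+\beta)^{-2}$ cannot differ by a non-zero constant. Every other mode fails at a finite order, at each instant, however large its momentum.

This proves the breakdown anticipated in ref. [7] and finds all its meromorphic exceptions. The breakdown need not signal particle creation, since it also occurs for the reflectionless profile $\omega^2=\mathbf k^2+2\,\mathrm{sech}^2t$ discussed in ref. [6].

## VI. Two state system

*Stability determines the connection of the atom. The Jaynes-Cummings value works at every coupling, and no neighbouring value does.*

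**Result 4.** *In eqn. (1), let $J$ and $\Gamma$ be meromorphic in the plane, and real and finite on the real axis. If both are entire, assume that they have finite order. Then the following are equivalent:*

1. *The atom is stable at one time.*
2. *The atom is stable at all times.*
3. *$J+i\Gamma=Ae^{i(\Omega t+\varphi)}$ for real constants $A,\Omega,\varphi$.*

Suppose the atom is stable at $t_0$, and let $\rho_\infty=\lim\rho_k$. On the real axis, eqn. (4) and induction show that every $b_k$ is finite and $r_k^2\ge\Delta^2$. The exceptional point of Result 2 therefore does not occur. All the $b_k$ are entire in $t$, and each $r_k$ continues to an entire function without zeros.

Consider the entire functions $F_k=\rho_k/r_k(t)$. By eqn. (13),
$$F_k(t(\tau))=\frac{t'(\tau)}{\lambda_k(\tau)}\longrightarrow t'(\tau)$$
uniformly on compact sets. Since $t(\tau)$ is an open map, the $F_k$ converge locally uniformly on its range. The maximum principle extends the convergence across an omitted point, if there is one.

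The limit $F$ is entire, with $F(t_0)=1$, and has no zeros by Hurwitz's theorem. From $t'=F(t)$ we obtain
$$\tau=\int_{t_0}^{t(\tau)}\frac{du}{F(u)}.$$
So the entire function $t(\tau)$ is injective, and hence linear. Thus $t=t_0+\tau$ and $F\equiv1$, which means that $r_k(t)\to\rho_\infty$ for every $t$. In particular,
$$\Delta^2\le r_0^2\le r_1^2\le\rho_\infty^2\qquad\text{on the real axis.}\tag{14}$$

Now $r_0^2=J^2+\Gamma^2+\Delta^2$ is entire, of finite order and without zeros. By Hadamard's theorem it is the exponential of a polynomial, and eqn. (14) makes the polynomial constant. It follows that
$$r_1^2=r_0^2+(\dot J^2+\dot\Gamma^2)/r_0^2.$$
The same argument shows that this is constant too. The point $J+i\Gamma$ therefore moves on a circle about the origin at constant speed, which is statement 3.

Conversely, suppose that $b$ precesses with a constant angular velocity vector $d$. Statement 3 is the case $d=\Omega z$. This is Rabi's field, the semiclassical form of the Jaynes-Cummings model [12].

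By induction every $b_k$ precesses with $b$. Putting $w=b-d$, we have $Dn_k=n_k\times w$, and so
$$b_{k+1}=b_k+w-(w\cdot n_k)\,n_k.$$
Both $r_k^2$ and $w\cdot b_k$ increase by $|w|^2-(w\cdot n_k)^2$ at each step. Their difference keeps its initial value $b\cdot d$. Eliminating $w\cdot b_k$ gives
$$r_{k+1}^2=|b|^2+|d|^2-\frac{(b\cdot d)^2}{r_k^2}.\tag{15}$$
This is bounded, which proves statement 2 and completes Result 4.

The limit can be read off. The fixed points of eqn. (15) are $\frac12\big||b+d|\pm|b-d|\big|$. For $A\ne0$ the starting value $|b|$ exceeds the smaller one, so
$$r_k\longrightarrow\tfrac12\sqrt{A^2+(\Delta-\Omega)^2}+\tfrac12\sqrt{A^2+(\Delta+\Omega)^2}.$$
Since $a_k\to0$, the axis $n_k$ aligns with $w$, the axis of the exact dressed states.

The comparison made in ref. [1] concerns the family
$$J=A\cos\Omega t,\qquad\Gamma=B\sin\Omega t,\qquad\Omega\neq0.$$
By Result 4, this is stable if and only if $B=\pm A$. For any other $B$, whether zero or arbitrarily close to $A$, we have $r_k(t)\to\infty$ at every time and for every $\Delta\ne0$.

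One may prefer to leave $\Gamma$ inside the derivative, taking $b_0=(J,0,\Delta)$. Then $a_0=(0,\dot\vartheta-\Gamma,0)$, where $\tan\vartheta=J/\Delta$. The choice $\Gamma=\dot\vartheta$, which is the counterdiabatic field of ref. [13], stops the iteration at once. We therefore need a statement which allows any division of $b$.

Call the atom *algebraic* if the components of $b$ and $b_0$ are analytic at $t_0$ and lie in a field $\mathbb F$ of meromorphic germs with two properties. It is closed under $d/dt$, and it is finitely generated of transcendence degree one over $\mathbb C$. Examples are the rational functions of $t$ or of $e^{i\Omega t}$, the elliptic functions of a given lattice, and finite extensions of these. No component need be constant.

**Result 5.** *An algebraic atom is stable at $t_0$ if and only if some $b_k$ is Rabi's field. This means that, in the gauge where $b-b_k$ vanishes and in the time $ds=r_k\,dt$, the vector $b_k$ is constant or precesses uniformly about a fixed axis.*

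Sufficiency follows from eqn. (15) and covariance. For necessity, we first show that $\gamma_k$ is constant for all large $k$. We may suppose that some $\gamma_k$ is not constant.

Let $\mathbb L$ consist of those elements of $\mathbb F$ which continue to meromorphic functions on the whole $\tau$-plane. By Result 1, this subfield contains every $\gamma_k^2=r_k^2/(\kappa_k^2r_{k+1}^2)$. It is finitely generated of transcendence degree one, so it is the function field of a compact Riemann surface $Y$. Its elements become functions of $\tau$ through a non-constant holomorphic map $h:\mathbb C\to Y$.

A non-constant $\gamma_k^2$ has a pole on $Y$, which $h$ must omit because $\gamma_k$ is entire. Picard's theorem then shows that $Y$ is the sphere and that $h$ omits at most two points. Choose a coordinate $y\in\mathbb L$ in which the omitted points are $\infty$ and possibly $0$. Then $y=h(\tau)$ is entire.

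The quantity
$$Q_k=\frac{r_k^2}{\dot y^2}=\Big(\frac{\rho_k\lambda_k}{h'}\Big)^2$$
belongs to $\mathbb L$, so it is a rational function of $y$. Moreover $Q_k=\kappa_k^2\gamma_k^2\,Q_{k+1}$. At a point in the range of $h$, the order of $Q_k$ therefore never rises with $k$, and it falls exactly when $\gamma_k^2$ vanishes there.

These orders are bounded below. Since $Q_k(h)\,h'^2$ is entire, the order is at least $-2+2/m$ at a value which has a preimage of multiplicity $m$. It is thus always at least $-1$, and at least $0$ if there is a simple preimage.

By Nevanlinna's ramification theorem, a non-constant entire function has at most two finite values without a simple preimage. Also, $Q_0$ has finitely many zeros. The order can therefore fall at only finitely many points, and only finitely often at each.

For large $k$, then, $\gamma_k^2$ has neither zeros nor poles on the range of $h$. It is constant or, if $0$ is omitted, equal to $(h/h(0))^{\ell_k}$ with an integer $\ell_k$. Since $\gamma_k\to1$ and $h$ is not constant, $\ell_k=0$ for large $k$.

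Finally, choose $k$ with $\gamma_k$ and $\gamma_{k+1}$ constant, and pass to the gauge and time of the statement. There $b=b_k=n$ is a unit vector, and $r_{k+1}$ and $r_{k+2}$ are constant. With primes now denoting $d/ds$, we have $r_{k+1}^2=1+|n'|^2$, so the speed $v=|n'|$ is constant.

If $v=0$ we are done. Otherwise write $n''=-v^2n+u\,n\times n'$, with a real function $u(s)$. From $b_{k+1}=n-n\times n'$ we find $Db_{k+1}=u\,n'$, and hence
$$r_{k+2}^2=r_{k+1}^2+\frac{u^2v^2}{1+v^2}.$$
So $u$ is constant. The vector $d=n\times n'+u\,n$ then satisfies $d'=0$ and $n'=d\times n$, which is uniform precession. This completes Result 5.

## VII. Conclusion

The sensitivity to the initial connection described in ref. [1] has an exact form. Within the classes considered, the only stable atoms are those which are, or become after finitely many steps, the Jaynes-Cummings model. The only stable scalar backgrounds are static or scale-invariant. The common reason is that stability makes a theory entire in its natural time, and Picard's theorem leaves few such theories single-valued in ours.

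The instability belongs to the effective description. Over a finite time the wave function still depends continuously on $\Gamma$, and a truncated iteration may be very accurate. What changes abruptly is the existence of a limiting theory.

We have not obtained a rate for the growth of $r_k$, or a bound on the order at which a mode fails. Result 4 leaves out entire drives of infinite order, although Results 1 and 2 apply to them. Systems with more than two levels, and the dissipative bi-local sources of the closed time path action, are not covered.

## References

[1] M. Burgess, *Effective field theories of non-equilibrium physics*, hep-th/9808116.

[2] M. Burgess, *Effective field theory of resonant 2-level atoms*, quant-ph/9806057.

[3] L. M. Garrido, J. Math. Phys. **5**, 355 (1964); M. V. Berry, Proc. R. Soc. Lond. A **414**, 31 (1987).

[4] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

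[5] I. Gjaja and A. Bhattacharjee, Phys. Rev. A **41**, 5650 (1990).

[6] A. Bhattacharjee, *Divergence without transition in adiabatic theory: exact cancellation in reflectionless potentials*, arXiv:2607.10475.

[7] R. Schützhold and W. G. Unruh, *Cosmological particle creation in the lab?*, arXiv:1203.1173, Sec. 4.

[8] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); A. Joye and C.-E. Pfister, *Exponential estimates in adiabatic quantum evolution*, math-ph/9807031.

[9] V. Betz and S. Teufel, *Precise coupling terms in adiabatic quantum evolution: the generic case*, math-ph/0411083.

[10] L. Bagnasacco, D. Burgarth, V. Giovannetti and K. Yuasa, *Fer expansion of driven spins: closed-form recursion and no-go theorems for termination*, arXiv:2610.27979.

[11] W. K. Hayman, *Meromorphic Functions* (Oxford, 1964); O. Forster, *Lectures on Riemann Surfaces* (Springer, 1981).

[12] I. I. Rabi, Phys. Rev. **51**, 652 (1937); E. T. Jaynes and F. W. Cummings, Proc. IEEE **51**, 89 (1963).

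[13] M. Demirplak and S. A. Rice, J. Phys. Chem. A **107**, 9937 (2003); M. V. Berry, J. Phys. A **42**, 365303 (2009).
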